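\documentclass[reqno]{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title[Identification of Polyhedral Gratings]{Integral-Reflection Operators and the Identification of Polyhedral Gratings}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary: 35R30; Secondary: 35B60, 74J25, 78A45}
\keywords{diffraction gratings, impedance, inverse scattering, integral-reflection operators, Bethe Ansatz}

\begin{abstract}
We use integral-reflection operators to decide when a periodic polyhedral surface with piecewise constant impedance is determined by the acoustic, electromagnetic or elastic field that it diffracts. A non-flat grating fails to be determined by one incident plane wave precisely when the total field is a finite sum of plane waves. An analysis of these sums shows that two generic waves determine any acoustic or electromagnetic grating, that one generic wave determines a rigid or traction-free elastic grating, and that any four waves determine a planar acoustic grating. In the acoustic case these numbers are optimal.
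\end{abstract}

\maketitle

\section{Introduction}
A plane wave striking a periodic surface is scattered into a discrete family of outgoing and evanescent plane waves, which form the Rayleigh expansion of the field \cite{pet}. The inverse grating problem asks whether this expansion determines the surface. For smooth, perfectly reflecting profiles it does if infinitely many incident waves are used \cite{kir}, or finitely many when a bound on the height is known \cite{het-kir}. For piecewise flat profiles much more can be said, because a field obeying a Dirichlet or Neumann condition on a hyperplane is odd or even with respect to it. Elschner and Yamamoto proved in this way that a non-flat polygonal grating is determined by two incident waves in the Dirichlet case and by four in the Neumann case \cite{els-yam}. The gratings that are not determined by one wave were listed by Elschner and Hu in the plane \cite{els-hu:min}, and by Bao, Zhang and Zou for perfect conductors in space \cite{bzz1,bzz2}. Elastic gratings were treated for boundary conditions of the third and fourth kind, which also admit a pointwise reflection \cite{els-hu:third}.

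The pointwise symmetry is lost for the impedance condition. It is also lost at a rigid or traction-free boundary, where pressure and shear waves are converted into each other. Cao, Diao, Liu and Zou record the identification of impedance gratings from finitely many measurements as a long-standing open problem \cite[Sec.~1.2]{cdlz2}. Their analysis of corners \cite{cdlz1,cdlz2} excludes certain corners from the difference of two profiles, under irrationality or non-vanishing hypotheses, but it does not show that the profiles coincide. Nonlocal reflection formulas go back to Diaz and Ludford \cite{dia-lud} and to Duffin \cite{duf}. For \emph{bounded} polygons and polyhedra, such formulas and the path argument of \cite{ale-ron,liu-zou} have led to uniqueness results with a single wave; see \cite{hu-vas,hvy,els-hu:rigid,hrv}, and \cite{dlt} for stability. For gratings the corresponding statement is false, so the exceptions have to be found as well. We know of no earlier global uniqueness theorem for general polyhedral gratings with any of these boundary conditions.

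Our method comes from quantum integrable systems. In their harmonic analysis on a Weyl alcove, van Diejen and Emsiz \cite{die-ems} encode a boundary condition on a wall as invariance under an integral-reflection operator that commutes with the free Laplacian. An intertwining operator, invertible because it is triangular, carries a solution across one wall after another, and the periodic solutions turn out to be finite Bethe Ansatz sums. Their construction is a discrete version of that of Gutkin and Sutherland \cite{gut-sut,gut}; see also \cite{eos}. The aim here is to run this mechanism when the walls are the faces of an arbitrary grating. There is then no root system, and there are no braid relations. What remains is an invertible Volterra operator for each wall, and this suffices once the operators act on analytic germs modulo a suitable class of negligible ones.

Specifically, we prove that a non-flat grating is determined by the field of one incident wave if and only if its Rayleigh expansion does not terminate (Theorem \ref{main:thm}). This holds for acoustic and elastic waves in every dimension and for Maxwell's equations in three dimensions. The angles are arbitrary, the impedance may be any piecewise constant complex function, and Rayleigh anomalies are allowed. We then bound the number of incident waves for which the expansion can terminate (Theorem \ref{number:thm}). This solves the problem of \cite{cdlz2} for piecewise constant impedances. Impedances that vary continuously along a face, which are admitted in the local results of \cite{cdlz2}, are not covered, and neither are profiles with vertical walls.

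The material is arranged as follows. Section \ref{sec2} fixes the setting and states the criterion for identifiability. Section \ref{sec3} constructs the integral-reflection operators, and Section \ref{sec4} propagates them away from the grating to prove the criterion. Section \ref{sec5} studies the terminating expansions. Two computations are deferred to Appendices \ref{appA} and \ref{appB}.

\section{Polyhedral Gratings}\label{sec2}
This section introduces the gratings and the three wave equations, and formulates the main result.

\subsection{Profiles}
Let $V=\mathbb{R}^n$, $n\geq 2$, with the inner product $\langle\cdot,\cdot\rangle$ extended bilinearly to $\mathbb{C}^n$. Let $e$ be the last basis vector and write $x=\underline{x}+x_ne$. Vectors in $e^\perp$ are called \emph{horizontal}. We fix a lattice $L$ spanning $e^\perp$ and put $L^*=\{\ell\in e^\perp\mid\langle\ell,L\rangle\subset2\pi\mathbb{Z}\}$. The linear part of an isometry $s$ is denoted by $s'$.

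A \emph{grating} is a continuous, $L$-periodic, piecewise affine function $f:e^\perp\to\mathbb{R}$ together with an impedance. This means that the graph of $f$ is subdivided, periodically and locally finitely, into relatively open convex \emph{cells} of dimension $n-1$ and their boundaries, and that a constant $\eta\in\mathbb{C}\cup\{\infty\}$ is assigned periodically to each cell. Gratings that differ only by the subdivision are identified. We put $G=\{x\mid x_n>f(\underline{x})\}$ and write $\nu$ for the unit normal of a cell pointing into $G$, so that $\nu_n>0$.

A cell is \emph{tilted} if $\nu\neq e$, and the grating is \emph{non-flat} if it has a tilted cell. Since $\nabla f$ has mean zero, a non-flat grating satisfies
\begin{equation}\label{balance}
e=\sum_{\nu}\gamma_\nu\,\nu\qquad\text{with }\gamma_\nu>0,
\end{equation}
where the sum runs over the distinct normals of the tilted cells.

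\subsection{Total fields}
Fix $k>0$. We consider the following equations and boundary operators.
\begin{itemize}
\item[(A)] Acoustics: $\Delta u+k^2u=0$, with $\mathsf{N}u=\partial_\nu u$ and $\mathsf{D}u=u$.
\item[(M)] Electromagnetism ($n=3$): $\Delta u+k^2u=0$ and $\dv u=0$, with $\mathsf{N}u=\partial_\nu u-\nabla\langle u,\nu\rangle=\operatorname{curl}u\times\nu$ and $\mathsf{D}u=u-\langle u,\nu\rangle\nu$.
\item[(E)] Elasticity: $\Delta u+(1+\lambda)\nabla\dv u+k^2u=0$, where $\lambda>-1$ is the ratio of the Lam\'e constants, with $\mathsf{N}u=\lambda(\dv u)\nu+\partial_\nu u+\nabla\langle u,\nu\rangle$ and $\mathsf{D}u=u$.
\end{itemize}
The boundary condition on a cell is
\begin{equation}\label{bc}
\mathsf{N}u+\eta\,\mathsf{D}u=0,
\end{equation}
read as $\mathsf{D}u=0$ if $\eta=\infty$. In case (E) the values $\eta=\infty$ and $\eta=0$ give the rigid and the traction-free boundary.

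In cases (A) and (M) the only \emph{wave number} is $k$. In case (E) there is a second one, $k_p=k/\sqrt{2+\lambda}<k$, and
\begin{equation}\label{hodge}
u=\nabla\phi+u^\perp,\quad\phi=-k_p^{-2}\dv u,\quad(\Delta+k_p^2)\phi=0,\quad(\Delta+k^2)u^\perp=0,
\end{equation}
with $\dv u^\perp=0$. A \emph{plane wave} is a nonzero solution $a\,e^{i\langle\xi,x\rangle}$, where $\xi\in\mathbb{C}^n$.

An \emph{incident wave} is a plane wave with a real wave vector $\xi_0=\alpha-\beta_0e$, where $\alpha$ is horizontal and $\beta_0>0$. Its \emph{orders} are the vectors
\[
\xi_{\kappa,\ell}=\alpha+\ell+\beta_{\kappa,\ell}\,e,\qquad\beta_{\kappa,\ell}=\sqrt{\kappa^2-|\alpha+\ell|^2}\in[0,\infty)\cup i(0,\infty),
\]
where $\kappa$ is a wave number and $\ell\in L^*$. Finitely many orders are real, and the others are called \emph{evanescent}. A \emph{total field} is a solution $u$ in $G$ that is analytic up to every cell, satisfies \eqref{bc} there, and is given for $x_n>\max f$ by an absolutely convergent series of plane waves
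\begin{equation}\label{ray}
u=a_0e^{i\langle\xi_0,x\rangle}+\sum_{\kappa,\ell}a_{\kappa,\ell}\,e^{i\langle\xi_{\kappa,\ell},x\rangle}.
\end{equation}
Nothing is required at the edges, and we do not assume that the total field is unique.

\subsection{Identifiability}
\begin{theorem}\label{main:thm}
Let $u$ be a total field of a non-flat grating, in any of the cases (A), (M), (E). The following statements are equivalent.
\begin{itemize}
\item[$i)$.] A different $L$-periodic grating has a total field that coincides with $u$ in some upper half-space.
\item[$ii)$.] The series \eqref{ray} converges absolutely for $x_n>h$, for some $h<\max f$.
\item[$iii)$.] The series \eqref{ray} has only finitely many nonzero terms.
\end{itemize}
\end{theorem}
The proof is completed in Subsection \ref{sec4.4}. Statement $ii)$ is a weak form of the Rayleigh hypothesis.

\begin{remark}
Solutions of finite energy are analytic up to the cells. For (A) and (E) this is elliptic regularity \cite{mor-nir}. For (M), the scalar fields of Appendix \ref{appB} satisfy scalar conditions in the sense of distributional traces. They extend across the cell by odd reflection and integration along the normals, and then so does $u$, by \eqref{recover}.
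\end{remark}

\section{Integral-Reflection Operators}\label{sec3}
In this section we show that the mirror image of a total field in a cell is obtained from the field itself by differential and Volterra operators, up to a negligible germ. Working modulo such germs makes the operators local. Inverting a derivative modulo regular functions is a device familiar from microlocal analysis \cite{skk}, but only elementary estimates are needed here.

\subsection{Negligible germs}
Let $F$ be a nonempty finite set of real unit vectors, whose signs are immaterial. Put $d=|F|$ and $P=\prod_{\tau\in F}\partial_\tau$. A germ $g$ of an analytic function on $V$ is \emph{$F$-negligible} if, in the supremum norm on some complex neighborhood,
\[
\|P^mg\|^{1/m}=o(m^d)\qquad(m\to\infty).
\]
We use Cauchy's estimates in the following form. Taking $j$ derivatives costs at most a factor $(Cj)^j$ when the neighborhood is shrunk. For an entire function, $C$ may be chosen arbitrarily small at the price of a constant factor.

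The $F$-negligible germs therefore form a sheaf $\mathcal{N}_F$ of vector spaces. It grows with $F$, it is stable under differential operators with constant coefficients, and it contains every germ that is entire in the direction of some $\tau\in F$. Let $\mathcal{Q}_F$ be the quotient of the sheaf of analytic functions by $\mathcal{N}_F$, and let $[g]$ be the class of $g$. Tuples of functions are treated componentwise.

\begin{lemma}\label{identity:lem}
A section of $\mathcal{Q}_F$ on a connected open set that vanishes at one point vanishes identically.
\end{lemma}
\begin{proof}
It suffices to consider a representative $g$ on a ball, extended holomorphically to a connected complex neighborhood. The functions $m^{-1}\log|m^{-dm}P^mg|$ are locally uniformly bounded from above, and they tend to $-\infty$ uniformly on a nonempty open set. Hadamard's three-spheres inequality, applied along a chain of balls, shows that they do so on every compact set.
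\end{proof}

\subsection{Volterra operators}
For $\nu\in F$ write $x=(z,y)$, with $z\in\nu^\perp$ and $y=\langle x,\nu\rangle$. An entire function $K$ on $\mathbb{C}^2$ defines the \emph{Volterra operator along $\nu$}
\[
(\mathcal{V}_Kg)(z,y)=\int_{y_0}^yK(y,t)\,g(z,t)\,dt .
\]
\begin{lemma}\label{volterra:lem}
The operator $\mathcal{V}_K$ induces an endomorphism of the sheaf $\mathcal{Q}_F$ that does not depend on the local choice of $y_0$.
\end{lemma}
The proof is in Appendix \ref{appA}. An \emph{$F$-operator} is a matrix over the algebra generated by the differential operators with constant coefficients and the Volterra operators along vectors in $F$. Conjugation by an isometry turns an $F$-operator into an operator of the same kind for the rotated set.

\subsection{Intertwining operator}
We first put the boundary condition in a form that involves only normal derivatives. Square roots $\sqrt{q^2+c}$ denote the branch that is asymptotic to $q$ at infinity.

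\begin{proposition}\label{scalar:prp}
Fix $\nu$ and $\eta$. There exist differential operators $u\mapsto\phi_j$ with constant coefficients and scalar values, wave numbers $k_j$, and polynomials $b_{ij}$ and $\Theta\neq0$ in one variable $(1\leq i,j\leq r)$, with the following properties for all solutions $u$.
\begin{itemize}
\item[$i)$.] $(\Delta+k_j^2)\phi_j=0$.
\item[$ii)$.] $\Theta(\partial_\nu)u$ is obtained from $\boldsymbol\phi=(\phi_1,\ldots,\phi_r)$ by a differential operator with constant coefficients.
\item[$iii)$.] If \eqref{bc} holds on an open subset of a hyperplane with normal $\nu$, then $\sum_jb_{ij}(\partial_\nu)\phi_j=0$ there, for each $i$.
\item[$iv)$.] The determinant of the matrix $M(q)=\bigl(b_{ij}(\sqrt{q^2-k_j^2})\bigr)$ does not vanish identically.
\end{itemize}
\end{proposition}
This is verified in Appendix \ref{appB}.

\begin{theorem}\label{reflection:thm}
Let $s$ be the reflection in the hyperplane of a cell with normal $\nu$, and let $u$ be a total field. At each point of the cell there is a $\{\nu\}$-operator $I$ such that $[u\circ s]=I[u]$ in $\mathcal{Q}_{\{\nu\}}$.
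\end{theorem}
\begin{proof}
Place the point at the origin. If $g$ is entire of exponential type in $y$, put $\hat g(p)=\sum_{m\geq0}\partial_y^mg(z,0)\,p^{-m-1}$. For $B$ holomorphic at infinity and $c\in\mathbb{R}$, define
\[
B(\partial)g=\frac{1}{2\pi i}\oint e^{yp}B(p)\hat g(p)\,dp,\qquad T_cg=\frac{1}{2\pi i}\oint e^{y\sqrt{p^2+c}}\,\hat g(p)\,dp,
\]
where the contour is a large circle. The operator $T_c$ is a transmutation of the classical kind \cite{mar}.

Multiplication of $\hat g$ by $p^{-l}$ is the Volterra operator with $y_0=0$ and kernel $(y-t)^{l-1}/(l-1)!$. Expand $B(p)$ and $e^{y(\sqrt{p^2+c}-p)}$ in powers of $p^{-1}$. The coefficients grow at most geometrically, locally uniformly in $y$. Hence $B(\partial)$ and $T_c$ are each a constant plus a Volterra operator with entire kernel.

The substitution $q=\sqrt{p^2+c}$ gives $\widehat{T_cg}(q)\,dq=\hat g(p)\,dp$. It follows that
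\begin{subequations}
\begin{gather}
T_cT_{-c}=1,\qquad T_cB(\partial)=B_c(\partial)T_c\quad\text{with }B_c(q)=B\bigl(\sqrt{q^2-c}\bigr),\label{Ta}\\
\partial_y^{2m}T_cg\big|_{y=0}=(\partial_y^2+c)^mg\big|_{y=0}\qquad(m\geq0).\label{Tb}
\end{gather}
\end{subequations}
By Taylor approximation these identities hold for all germs at the origin, and so does the multiplicativity of $B\mapsto B(\partial)$.

On the stalk of $\mathcal{Q}_{\{\nu\}}$ the operator corresponding to $p^{-1}$ is inverse to $\partial_y$, because functions of $z$ alone are negligible. The stalk is thus a vector space over the field of functions meromorphic at infinity. This field acts by $\{\nu\}$-operators, and \eqref{Ta} holds on the stalk for all of its elements $B$.

Now define the intertwining operator
\[
(\mathcal{J}\boldsymbol\phi)_i=\sum_jT_{k_j^2}\,b_{ij}(\partial_y)\phi_j .
\]
By \eqref{Tb} and parts $i)$ and $iii)$ of Proposition \ref{scalar:prp},
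\[
\partial_y^{2m}(\mathcal{J}\boldsymbol\phi)_i\big|_{y=0}=(-\Delta_z)^m\sum_jb_{ij}(\partial_y)\phi_j\big|_{y=0}=0 .
\]
So $\mathcal{J}\boldsymbol\phi$ is odd with respect to $s$. On the stalk, \eqref{Ta} gives $\mathcal{J}=M(\partial)\operatorname{diag}(T_{k_j^2})$, which is invertible by part $iv)$. The operator $\Theta(\partial_y)$ is invertible too, so part $ii)$ yields a $\{\nu\}$-operator $A$ with $[u]=A[\mathcal{J}\boldsymbol\phi]$. Composing with $s$, we get $[u\circ s]=-(sAs)\mathcal{J}[\boldsymbol\phi]$, and $\boldsymbol\phi$ is obtained from $u$ by differentiation.
\end{proof}

\section{Propagation of Reflections}\label{sec4}
Here we carry the relation of Theorem \ref{reflection:thm} from wall to wall until it holds above the grating, and we read off its consequences for the Rayleigh expansion.

Let $u$ and $\tilde u$ be total fields of gratings with profiles $f\neq\tilde f$, and suppose that they coincide in an upper half-space. They then coincide on the connected set $G\cap\tilde G$. Put $\Pi=\{x_n>h_0\}$ with $h_0=\max(\max f,\max\tilde f)$. Let $V_1$ be the span of the normals of both gratings, and let $\Gamma$ be the group generated by the reflections in the hyperplanes of all their cells. The group $\Gamma$ is countable, and the linear parts of its elements preserve $V_1$.

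\subsection{Ascent}
\begin{proposition}\label{ascent:prp}
For some finite $F\subset V_1$, the section $[u]$ of $\mathcal{Q}_F$ on $\Pi$ extends to a section on $V$.
\end{proposition}
\begin{proof}
For tuples of germs at a point, write $v\approx w$ if $[v]=A[w]$ and $[w]=A'[v]$ in $\mathcal{Q}_F$, for some finite $F\subset V_1$ and some $F$-operators $A$, $A'$. This is an equivalence relation, and it is compatible with $\Gamma$. By Lemma \ref{identity:lem} it persists on connected sets on which $v$ and $w$ are analytic. Theorem \ref{reflection:thm} and its mirror image show that $u\approx u\circ s$ at the points of a cell with reflection $s$, and likewise for $\tilde u$.

We may assume that $\tilde f>f$ on a nonempty open set. Over this set choose a vertical line $\Lambda$ that meets no $\Gamma$-image of the boundary of a cell and lies in no $\Gamma$-image of the hyperplane of a cell. These conditions exclude only a null set of lines. The line meets the graph of $\tilde f$ at a point $p_0\in G$ of a cell, with reflection $s_0$ say, and $u\approx u\circ s_0$ at $p_0$. The part of $\Lambda$ above $p_0$ has a distance $\rho>0$ from $V\setminus G$.

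Suppose that we have found a point $p_j$ on this ray, and a reflection $s_j$ in a $\Gamma$-image of the hyperplane of a cell, such that $s_jp_j=p_j$ and $u\approx u\circ s_j$ at $p_j$. Follow the ray upward from $p_j$. If it leaves $s_jG$, let $p_{j+1}$ be the first point where it does so. Then $|p_{j+1}-p_j|\geq\rho$, and $s_jp_{j+1}$ lies in a cell, with reflection $s$. The function $u\circ s_j$ is analytic up to $p_{j+1}$, so at that point
\[
u\approx u\circ s_j\approx u\circ ss_j=(u\circ s_j)\circ s_{j+1}\approx u\circ s_{j+1},\qquad s_{j+1}:=s_jss_j .
\]
The last step is the first one composed with $s_{j+1}$, which fixes $p_{j+1}$. So the construction continues.

After finitely many steps, either $p_j\in\Pi$ or the rest of the ray stays in $s_jG$. In the first case $p_j\in\Pi\cap s_j\Pi$. In the second case $\langle s_j'e,e\rangle\geq0$, since $G$ is bounded from below. For a point $x\in\Pi$ of the ray, the half-line $x+ts_j'e$ ($t\geq0$) then stays in $\Pi$, while its image $s_jx+te$ stays in $G$ and enters $\Pi$. In both cases the convex set $\Pi\cap s_j\Pi$ is nonempty, and $[u]=A[u\circ s_j]$ on it for some $F$-operator $A$. The right-hand side is defined on $s_j\Pi$, so $[u]$ extends to $\Pi\cup s_j\Pi$.

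The mirror of $s_j$ meets $\Lambda$ without containing it, so it is not vertical. If it is horizontal, then $\Pi\cup s_j\Pi=V$. Otherwise the half-spaces $s_j\Pi+l$, $l\in L$, are nested, meet $\Pi$, and exhaust $V$. Since $u(x+l)=e^{i\langle\alpha,l\rangle}u(x)$, the section $[u]$ extends to each of them. These extensions agree by Lemma \ref{identity:lem}.
\end{proof}

\subsection{Decay of the Rayleigh coefficients}
Let $v=\sum_\ell c_\ell e^{i\langle\xi_\ell,x\rangle}$ be a scalar series that converges absolutely in $\Pi$ and runs over the evanescent orders $\xi_\ell=\alpha+\ell+ib_\ell e$ of one wave number $\kappa$. Note that $b_\ell/|\ell|\to1$. For a finite set $F$, possibly empty, and $\varepsilon>0$, put
\[
S_\varepsilon=\{\ell\mid|\langle\tau,\ell\rangle|\geq\varepsilon|\ell|\text{ for all horizontal }\tau\in F\}.
\]
We say that $v$ \emph{decays off} $F$ if, for every $\varepsilon>0$, we have $|c_\ell|^{1/|\ell|}\to0$ as $\ell\to\infty$ in $S_\varepsilon$. This property depends only on the horizontal members of $F$.

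\begin{lemma}\label{decay:lem}
Let $F\neq\emptyset$. If $[v]$ extends to a section of $\mathcal{Q}_F$ on $V$, then $v$ decays off $F$. If $v$ decays off $F$, then $[v]=0$ on $\Pi$.
\end{lemma}
\begin{proof}
Let $P_\ell=\prod_{\tau\in F}i\langle\tau,\xi_\ell\rangle$. For large $\ell$ we have $|P_\ell|\geq c_\varepsilon b_\ell^d$ on $S_\varepsilon$, with $c_\varepsilon>0$, and $|P_\ell|\leq C\varepsilon|\ell|^d$ off $S_\varepsilon$.

Suppose that $[v]$ extends. By Lemma \ref{identity:lem}, the extension is quasi-periodic and is annihilated by $\Delta+\kappa^2$. Fix $R>|h_0|$. Cover $\{x_n\geq-R\}$ by the half-space $\{x_n>h_0+1\}$ and by finitely many $L$-orbits of small balls in $\{x_n<h_0+2\}$. Choose representatives $v_i$ of the extension quasi-periodically, taking $v$ itself on the half-space, and choose a periodic partition of unity $\chi_i$.

The function $w_m=\sum_i\chi_iP^mv_i$ is quasi-periodic and equals $P^mv$ for $x_n\geq h_0+2$. Locally $w_m=P^mv_j+\sum_i\chi_iP^m(v_i-v_j)$, where $v_i-v_j$ and $(\Delta+\kappa^2)v_j$ are negligible. By compactness, on the slab $-R\leq x_n\leq h_0+2$,
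\[
\|w_m\|\leq(C_Rm^d)^m,\qquad\|(\Delta+\kappa^2)w_m\|^{1/m}=o(m^d).
\]

Let $W(x_n)$ be the Fourier coefficient of $w_m$ at the horizontal frequency $\alpha+\ell$. Then $W''-b_\ell^2W$ is the corresponding coefficient of $(\Delta+\kappa^2)w_m$, and $W=P_\ell^mc_\ell e^{-b_\ell x_n}$ above the slab. Variation of constants down to $x_n=-R$ gives, for large $\ell$,
\[
|P_\ell^mc_\ell|\,e^{Rb_\ell}\leq\|w_m\|+C_R\,e^{(R+h_0+2)b_\ell}\,\|(\Delta+\kappa^2)w_m\| .
\]
Take $\ell\in S_\varepsilon$ and $m=\lceil\theta b_\ell\rceil$, where $\theta>0$ is so small that $C_R\theta^d<c_\varepsilon$. After division by $|P_\ell|^m$, both terms on the right tend to zero as $\ell\to\infty$. Hence $|c_\ell|\leq e^{-Rb_\ell}$ for large $\ell\in S_\varepsilon$. As $R$ is arbitrary, $v$ decays off $F$.

Conversely, suppose that $v$ decays off $F$. The terms with $\ell\in S_\varepsilon$, together with any finite number of the others, add up to an entire function. On a small complex neighborhood of a point with $x_n=h_0+2$, the remaining terms contribute at most $C\sum_\ell(C\varepsilon|\ell|^d)^me^{-|\ell|/2}$ to $\|P^mv\|$. Thus $\limsup m^{-d}\|P^mv\|^{1/m}\leq C'\varepsilon$, with $C'$ independent of $\varepsilon$. So $[v]$ vanishes at that point, and hence on $\Pi$.
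\end{proof}

\begin{proposition}\label{entire:prp}
The series \eqref{ray} converges absolutely on all of $V$.
\end{proposition}
\begin{proof}
We apply Lemma \ref{decay:lem} to the evanescent parts of the components of $u$, or in case (E) of $\nabla\phi$ and $u^\perp$. We say that $u$ decays off $F$ if all of these do. By Proposition \ref{ascent:prp}, $u$ decays off a finite set $F\subset V_1$, and we may discard its members that are not horizontal.

Let $\nu$ be the normal of a cell of either grating, with reflection $s$. The class $[u]$ vanishes in $\mathcal{Q}_{F\cup\{\nu\}}$ on $\Pi$, and hence its continuation vanishes at the cell. By Theorem \ref{reflection:thm}, so does $[u\circ s]$. This means that $[u]$ vanishes in $\mathcal{Q}_{s'F\cup\{\nu\}}$ at the cell, and hence on $\Pi$. Therefore $u$ decays off $s'F\cup\{\nu\}$.

Since $\nu_n>0$, the vector $\nu$ is not horizontal, and $s'\tau=\tau-2\langle\tau,\nu\rangle\nu$ is horizontal only if $\tau\perp\nu$. So $u$ decays off $F\cap\nu^\perp$. Repeating this for the finitely many normals, we find that $u$ decays off $F\cap V_1^\perp=\emptyset$. Thus $|a_{\kappa,\ell}|^{1/|\ell|}\to0$.
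\end{proof}

\subsection{Termination}
We say that a cell \emph{absorbs} a plane wave if the wave by itself satisfies \eqref{bc} on the hyperplane of the cell.

\begin{lemma}\label{absorb:lem}
For the plane waves absorbed by a given cell, $\langle\xi,\nu\rangle$ takes finitely many values. Their number is bounded in terms of $n$.
\end{lemma}
\begin{proof}
Apply Proposition \ref{scalar:prp} to such a wave, with wave number $\kappa$. If $\boldsymbol\phi=0$, then $\Theta(i\langle\xi,\nu\rangle)=0$. Otherwise the columns of $(b_{ij})$ with $k_j=\kappa$ become linearly dependent at $i\langle\xi,\nu\rangle$. By part $iv)$, some maximal minor of these columns is a nonzero polynomial. The degrees are bounded by the formulas of Appendix \ref{appB}.
\end{proof}

\begin{lemma}\label{finite:lem}
If the series \eqref{ray} converges absolutely on a half-space $\{x_n>h\}$ that meets a tilted cell, then it is finite.
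\end{lemma}
\begin{proof}
Let $H$ be the hyperplane of the cell. By analyticity, \eqref{bc} holds on $H\cap\{x_n>h\}$. Inserting the series gives an identity $\sum_be^{-bx_n}t_b=0$ there. Here $b$ runs over a discrete subset of $[0,\infty)$, and $t_b$ is a finite sum of exponentials with real frequencies on $H$. If $b$ is the least index with $t_b\neq0$, then $t_b\to0$ as $x_n\to\infty$ in $H$, which is impossible. So all $t_b$ vanish.

Consequently, the terms whose wave vectors lie on one complex line parallel to $\nu$ add up to a solution of \eqref{bc} on $H$. Suppose that $\xi-\xi^*=t\nu$, where $\xi$ is an evanescent order and $\xi^*$ is any wave vector in \eqref{ray}. Both imaginary parts are multiples of $e$, and $\nu\neq e$, so $t$ is real and $\operatorname{Im}\xi=\operatorname{Im}\xi^*$. Then $\xi^*$ is evanescent with $\xi_n=\xi_n^*$, whence $t=0$.

Each nonzero evanescent term is therefore absorbed. Since $\operatorname{Im}\langle\xi_{\kappa,\ell},\nu\rangle\to\infty$ as $\ell\to\infty$, Lemma \ref{absorb:lem} leaves only finitely many of them.
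\end{proof}

\subsection{Proof of Theorem \ref{main:thm}}\label{sec4.4}
Assume $i)$. If the two profiles were equal, the impedances would differ on an open part of a cell. There $\mathsf{N}u=\mathsf{D}u=0$, and Holmgren's theorem would give $u=0$, which is false. So the profiles differ, and $ii)$ follows from Proposition \ref{entire:prp}.

Assume $ii)$. Since $f$ is continuous and not constant, some tilted cell meets $\{x_n>h\}$. Lemma \ref{finite:lem} gives $iii)$.

Assume $iii)$. For each normal of a tilted cell, choose an affine function $f_j$ on $e^\perp$ whose graph contains such a cell. The field $u$ is entire and quasi-periodic. It thus satisfies \eqref{bc}, with the impedance of that cell, on the graph of $f_j$ and on all its $L$-translates. After such translations we may assume that $f_j(0)>\max f$ for all $j$.

Let $U\subset e^\perp$ be the span of the gradients of the $f_j$. By \eqref{balance}, $\min_jf_j$ tends to $-\infty$ at infinity in $U$. The projection of $L$ to $U$ is discrete. Indeed, otherwise its closure would contain a line in $U$, and $f$ would be constant in that direction, contrary to the definition of $U$. Hence
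\[
\tilde f(\underline{x})=\max_{l\in L}\,\min_j\,f_j(\underline{x}-l)
\]
is locally a finite maximum. It defines a periodic polyhedral profile with $\tilde f(0)>\max f$. With the inherited impedances this is a different grating, and $u$ is a total field for it. This proves $i)$. \qed

\section{Bethe Ansatz Fields and the Number of Incident Waves}\label{sec5}
In this section we show that the Rayleigh expansion of a non-flat grating can terminate only for few incident waves.

\subsection{Scattering relations}
Let $u=\sum_\xi a_\xi e^{i\langle\xi,x\rangle}$ be a finite total field, and let $\Xi$ be the set of its \emph{real} wave vectors. The only vector of $\Xi$ that points strictly downward is $\xi_0$. By the proof of Lemma \ref{finite:lem}, the following holds for every tilted cell:
\begin{equation}\label{alt}
\text{each $\xi\in\Xi$ is absorbed, or differs from another vector of $\Xi$ by a multiple of $\nu$.}
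\end{equation}
In the second case we say that $\xi$ is \emph{paired}. In case (A) the partner of $\xi$ is $s'\xi$, and for $p$ in the cell
\begin{equation}\label{bethe}
(\eta+i\langle\xi,\nu\rangle)\,a_\xi\,e^{i\langle\xi,p\rangle}+(\eta-i\langle\xi,\nu\rangle)\,a_{s'\xi}\,e^{i\langle s'\xi,p\rangle}=0,
\end{equation}
with both prefactors replaced by $1$ if $\eta=\infty$. These are the scattering relations of a Bethe Ansatz wave function with delta interactions, cf.\ \cite{gut,eos,die-ems}.

\begin{lemma}\label{flux:lem}
Let a cell absorb a plane wave with real wave vector $\xi$.
\begin{itemize}
\item[$i)$.] If $\eta\notin i\mathbb{R}\setminus\{0\}$, then $\langle\xi,\nu\rangle=0$.
\item[$ii)$.] In cases (A) and (M), the number $\langle\xi,\nu\rangle$ is determined by $\eta$.
\end{itemize}
\end{lemma}
\begin{proof}
In all three cases, direct substitution of a plane wave $v$ with real $\xi$ gives $\langle\overline{\mathsf{D}v},\mathsf{N}v\rangle=ic\langle\xi,\nu\rangle$ with $c>0$. By \eqref{bc}, the left-hand side equals $-\eta|\mathsf{D}v|^2$, or zero if $\eta=\infty$. This proves $i)$.

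For $ii)$ we may now assume $\eta\neq0,\infty$. In case (A), and in case (M) if $\langle v,\nu\rangle=0$, the boundary condition reads $\langle\xi,\nu\rangle=i\eta$. In case (M) with $\langle v,\nu\rangle\neq0$, Eq.~\eqref{maxwell} gives $\langle\xi,\nu\rangle=k^2/(i\eta)$. The product of these two values is $k^2$, and $|\langle\xi,\nu\rangle|\leq k$. So both can occur only when they are equal.
\end{proof}

\subsection{Generic waves}
Let $\mathbb{K}$ be the field generated over $\mathbb{Q}$ by the squares of the wave numbers and the coordinates of the vectors in $L^*$. One or several incident waves are \emph{generic} if the coordinates of their horizontal wave vectors $\alpha$ are jointly algebraically independent over $\mathbb{K}$. This holds for almost all directions of incidence, and it does not involve the grating.

The $\beta_{\kappa,\ell}^2$ are distinct square-free polynomials in $\alpha$ with the same leading part. So for a generic wave neither the $\beta_{\kappa,\ell}$ nor the ratios of two different ones lie in $\mathbb{K}(\alpha)$. We shall use the standard fact that square roots of elements of a field of characteristic zero are linearly independent over that field if no two of them have their ratio in it.

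\begin{lemma}\label{generic:lem}
Let the incident wave be generic, and let $\mathcal{R}$ consist of $\xi_0$ and the real orders. Let $\xi_1=\alpha+\ell+\beta_1e$ be a real order with $\ell\neq0$, and put $\delta=\xi_1-\xi_0$.
\begin{itemize}
\item[$i)$.] The only pair in $\mathcal{R}$ whose difference is parallel to $\delta$ is $\{\xi_0,\xi_1\}$.
\item[$ii)$.] No vector of $\mathcal{R}\setminus\{\xi_0,\xi_1\}$ is orthogonal to $\delta$.
\item[$iii)$.] $\beta_0\langle\xi_1,\delta\rangle+\beta_1\langle\xi_0,\delta\rangle\neq0$.
\end{itemize}
\end{lemma}
\begin{proof}
We have $\delta=\ell+(\beta_0+\beta_1)e$.

$i)$. If $\xi-\xi^*=t\delta\neq0$, then $t\in\mathbb{K}$ by the horizontal parts. So $t(\beta_0+\beta_1)$ is a difference of two of the numbers $-\beta_0$, $\beta_{\kappa,\ell'}$. By linear independence these are $\beta_1$ and $-\beta_0$.

$ii)$. If $\beta$ is the vertical component of such a vector, then its inner product with $\delta$ lies in $\mathbb{K}(\alpha)+\beta\beta_0+\beta\beta_1$. The number $\beta\beta_1$ is linearly independent of $1$ and $\beta\beta_0$.

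$iii)$. The expression equals $\beta_0\langle\alpha+\ell,\ell\rangle+\beta_1\langle\alpha,\ell\rangle$.
\end{proof}

\subsection{Uniqueness}
\begin{theorem}\label{number:thm}
A non-flat grating, including its impedance, is determined among all $L$-periodic gratings by its total fields in an upper half-space for each of the following sets of incident waves.
\begin{itemize}
\item[$i)$.] One generic wave, in cases (A), (M) and (E), provided that no tilted cell has $\eta\in i\mathbb{R}\setminus\{0\}$.
\item[$ii)$.] Two generic waves, in cases (A) and (M), for arbitrary impedances.
\item[$iii)$.] Any four waves with distinct directions, in case (A) with $n=2$, for arbitrary impedances.
\end{itemize}
\end{theorem}
\begin{proof}
If the grating is not determined, then all the fields in question are finite sums, by Theorem \ref{main:thm}. We derive a contradiction in each case, using tilted cells only.

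$i)$. By \eqref{balance}, some normal $\nu_1$ is not orthogonal to $\xi_0$. By \eqref{alt} and Lemma \ref{flux:lem}, there is a $\xi_1\in\Xi$ such that $\delta=\xi_1-\xi_0$ is parallel to $\nu_1$. A third vector of $\Xi$ would be paired along $\nu_1$ or orthogonal to $\nu_1$, and Lemma \ref{generic:lem} excludes both. So $\Xi=\{\xi_0,\xi_1\}$.

The cells with normals $\nu\neq\nu_1$ must absorb both waves, so these normals are orthogonal to $\xi_0$ and $\xi_1$. Now \eqref{balance} gives $-\beta_0=c\langle\xi_0,\delta\rangle$ and $\beta_1=c\langle\xi_1,\delta\rangle$ for one constant $c$. This contradicts part $iii)$ of Lemma \ref{generic:lem}.

$ii)$. Mark the data of the second wave with a tilde, and let $\mathbb{E}$ be the algebraic closure of $\mathbb{K}(\alpha)$ in $\mathbb{C}$. It contains the coordinates of all vectors in $\Xi$. The coordinates of $\tilde\alpha$ are algebraically independent over $\mathbb{E}$. Hence, for every real order $\tilde\xi_1$ with vertical component $\tilde\beta_1$,
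\begin{equation}\label{transc}
\tilde\beta_0+\tilde\beta_1\notin\mathbb{E},\qquad\text{and}\qquad\langle q,\tilde\xi_0\rangle\notin\mathbb{E}\quad\text{for }0\neq q\in\mathbb{E}^n .
\end{equation}

If every cell absorbed both incident waves, then $\xi_0-\tilde\xi_0$ would be orthogonal to all normals, by Lemma \ref{flux:lem}. It would then be orthogonal to $e$, contrary to \eqref{transc}. By symmetry we may therefore assume that a cell with normal $\nu_1$ pairs $\xi_0$ with some $\xi_1\in\Xi$. In particular $\nu_1\in\mathbb{E}^n$.

A normal that pairs $\tilde\xi_0$ is parallel to a vector $\ell+(\tilde\beta_0+\tilde\beta_1)e$ with $0\neq\ell\in L^*$. By \eqref{transc}, it is neither equal nor orthogonal to $\nu_1$. So our cell absorbs $\tilde\xi_0$. Since $\langle\nu_1,\tilde\xi_0\rangle\notin\mathbb{E}$, Lemma \ref{flux:lem} shows that it absorbs no vector of $\Xi$. By part $i)$ of Lemma \ref{generic:lem}, we conclude that $\Xi=\{\xi_0,\xi_1\}$.

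A cell with normal $\nu\neq\nu_1$ then absorbs $\xi_0$ and $\xi_1$, so $\nu\perp\nu_1$. It therefore absorbs $\tilde\xi_0$ as well, and $\nu\perp\xi_0-\tilde\xi_0$. By \eqref{balance}, the nonzero vector $q=e-\langle e,\nu_1\rangle\nu_1\in\mathbb{E}^n$ is a combination of these normals. Hence $\langle q,\tilde\xi_0\rangle=\langle q,\xi_0\rangle\in\mathbb{E}$, contrary to \eqref{transc}.

$iii)$. Fix two cells with distinct normals and with reflections $s_1$, $s_2$. Let $A_j$ be the set of real wave vectors absorbed by the $j$th cell. It has at most two points. By \eqref{bethe}, $s_j'$ is an involution of $\Xi\setminus A_j$ without fixed points.

The vectors that can be reached from $\xi_0$ by these two involutions form a path or a cycle in $\Xi$. This set is determined by any one of its elements, independently of $u$, and it contains exactly one downward vector. Different incident waves thus give disjoint sets.

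The two ends of a path use two of the at most four pairs $(\xi,j)$ with $\xi\in A_j$. This includes a path consisting of a single vector. So there are at most two paths.

A cycle consists of two orbits of the nontrivial rotation $s_1's_2'$, and each orbit has sum zero. As only one vector points downward, one of the orbits is horizontal, and so it equals $\{(\pm k,0)\}$. So there is at most one cycle. Hence at most three incident waves give a finite total field.
\end{proof}

\begin{remark}
In case (A) the numbers in $ii)$ and $iii)$ cannot be lowered.

Given any incident wave, take a non-flat profile and put $\eta=-i\langle\xi_0,\nu\rangle$ on each cell. For a shallow profile $\operatorname{Im}\eta>0$, so the surface is passive. The incident wave is itself a total field, and by Theorem \ref{main:thm} it does not determine the grating.

For $iii)$, where the optimality is known from the Neumann case \cite{els-yam}, put $k=5$, $p=(3x_1+4x_2)/5$ and $q=(3x_2-4x_1)/5$. Take a Neumann staircase of period $10\pi$ made of segments of the lines $p\in2\pi\mathbb{Z}$ and $q\in2\pi\mathbb{Z}$. Then $\cos5p$, $\cos5q$ and $\cos3p\cos4q$ are total fields for three different directions. They remain so when the staircase is translated by $2\pi$ in $p$.
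\end{remark}

\begin{remark}
If no tilted cell has $\eta\in i\mathbb{R}$, then the sets $A_j$ in the proof of $iii)$ are empty. Any two waves then suffice, and so does any single wave without a horizontal order.
\end{remark}

\begin{remark}
In case (E) with arbitrary impedances, a number of generic waves depending only on $n$ suffices, although we have not determined the least one. Indeed, by \eqref{transc} a tilted cell pairs at most one of the incident waves, and at most $n$ generic wave vectors lie on an affine hyperplane. Lemma \ref{absorb:lem} then bounds the number of absorbed waves.
\end{remark}

\appendix

\section{Volterra Operators on Negligible Germs}\label{appA}
In this appendix we prove Lemma \ref{volterra:lem}. Changing $y_0$ adds a function that is entire in $y$, which is negligible because $\nu\in F$. It remains to show that $\mathcal{V}_Kg$ is $F$-negligible when $g$ is. Neighborhoods are shrunk finitely many times without comment.

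First let $E$ range over a family of entire functions that is uniformly bounded on compact sets. We claim that
\begin{equation}\label{product}
\sup_E\|P^m(Eg)\|^{1/m}=o(m^d).
\end{equation}
By Leibniz's rule, $P^m(Eg)$ is a sum of $2^{dm}$ terms $(P_1E)(P_2g)$. Here $P_1P_2=P^m$, and $P_1$ is a product of $j$ of the first-order factors. For every $\varepsilon\in(0,1)$, Cauchy's estimates give $\|P_1E\|\leq C_\varepsilon(\varepsilon m)^j$ and $\|P_2g\|\leq C(Cm)^{dm-j}$.

If $j\geq m/2$, the term is thus at most $C_\varepsilon\varepsilon^{m/2}(Cm^d)^m$. If $j<m/2$, then $P_2$ contains the factor $P^{\lceil m/2\rceil}$, and the same bound follows from the negligibility of $g$. The constant $C$ does not depend on $\varepsilon$, so \eqref{product} holds.

Next put $K_j(y)=(\partial_y^jK)(y,t)|_{t=y}$. By induction on $m$,
\[
\partial_y^m\mathcal{V}_Kg=\sum_{j<m}\partial_y^{m-1-j}(K_jg)+\mathcal{V}_{\partial_y^mK}\,g .
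\]
The entire functions $K_j/j!$ are uniformly bounded on compact sets. Apply $P^m$ to this identity. By \eqref{product} and Cauchy's estimates, each term of the sum is at most $(Cm)^m\,o(m^d)^m$, uniformly in $j$. For the last term we have $\|\partial_y^mK\|^{1/m}=o(m)$, and $P^m$ costs a factor $(Cm^d)^m$. Hence
\[
\|(\partial_yP)^m\mathcal{V}_Kg\|^{1/m}=o(m^{d+1}).
\]
Since $\partial_yP$ divides $P^2$, one more application of Cauchy's estimates shows that $\mathcal{V}_Kg$ is $F$-negligible. \qed

\section{Scalar Form of the Boundary Conditions}\label{appB}
In this appendix we verify Proposition \ref{scalar:prp}. The indices $a,b$ refer to the tangential coordinates $z$, and $u_y=\langle u,\nu\rangle$.

In case (A) take $\phi_1=u$ and $\Theta=1$, with the condition $(\partial_y+\eta)\phi_1=0$, or $\phi_1=0$ if $\eta=\infty$.

In the other cases put $\psi=u^\perp_y$ and $\omega_{ab}=\partial_au_b-\partial_bu_a$, where $u^\perp=u$ in case (M). These functions have wave number $k$. Since $\dv u^\perp=0$,
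\begin{equation}\label{recover}
(\partial_y^2+k^2)u_a^\perp=-\Delta_zu_a^\perp=\partial_a\partial_y\psi-\sum_b\partial_b\omega_{ba}.
\end{equation}
We take for $\boldsymbol\phi$ the functions $\psi$ and $\omega_{ab}$ ($a<b$), together with the potential $\phi$ of \eqref{hodge} in case (E). Parts $i)$ and $ii)$ then hold with $\Theta(p)=p^2+k^2$.

The tangential part of \eqref{bc} reads $\partial_yu_a\mp\partial_au_y+\eta u_a=0$, with the upper sign for (M) and the lower sign for (E). Its tangential curl gives $(\partial_y+\eta)\omega_{ab}=0$, or $\omega_{ab}=0$ if $\eta=\infty$. In case (M) its tangential divergence gives
\begin{equation}\label{maxwell}
(\eta\partial_y-k^2)\psi=0,
\end{equation}
or $\partial_y\psi=0$ if $\eta=\infty$. So for (M) the matrix $M$ is diagonal with nonzero entries.

In case (E) put $Q=-\Delta_z$. It acts as $\partial_y^2+k_p^2$ on $\phi$ and as $\partial_y^2+k^2$ on $\psi$, and it is replaced by $q^2$ in $M(q)$. We have $u_y=\partial_y\phi+\psi$ and $\sum_a\partial_au_a=-Q\phi-\partial_y\psi$. Write $p_1=\sqrt{q^2-k_p^2}$ and $p_2=\sqrt{q^2-k^2}$.

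For $\eta=\infty$, both $Q\phi+\partial_y\psi$ and $\partial_y\phi+\psi$ vanish on the cell. The corresponding block of $M$ has determinant
\[
q^2-p_1p_2=\tfrac12(k_p^2+k^2)+O(q^{-2}).
\]
For finite $\eta$, the tangential divergence and the normal component of \eqref{bc} give
\begin{align*}
Q(2\partial_y+\eta)\phi+(2Q-k^2+\eta\partial_y)\psi&=0,\\
(2Q-k^2+\eta\partial_y)\phi+(2\partial_y+\eta)\psi&=0.
\end{align*}
The determinant of this block is
\[
q^2(2p_1+\eta)(2p_2+\eta)-(2q^2-k^2+\eta p_1)(2q^2-k^2+\eta p_2)=2(k^2-k_p^2)q^2+O(q).
\]
Neither determinant vanishes identically, which proves parts $iii)$ and $iv)$. \qed

\end{document}
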